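# Localization edge of bosons in optical lattices at large filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bose–Hubbard chain is considered with either a random on-site potential or random interactions. Numerical studies of both models point to an inverted many-body localization edge. We prove that such an edge exists at large filling, for arbitrarily weak disorder, and determine its position on a logarithmic energy scale. Let the number of bosons $N$ grow, with any chain length $L$ such that $\ln^2L/\ln N\to0$. At excitation energy $N^a$ with $a<1$, every eigenstate is phase coherent across the chain and has the equilibrium density profile. For $a>1$, and up to the top of the spectrum, almost all eigenstates are localized around individual Fock states and their one-body density matrix decays exponentially. The imbalance of typical Fock states then stays close to unity at all times. No assumption on level statistics is made. At fixed filling, the same method gives permanent density waves in a random potential of strength at least $\exp(C\ln^2L)$.

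## 1. Introduction

Anderson localization [1] was predicted to survive interactions at nonzero energy density about twenty years ago [2]. Rigorous results on this many-body localization (MBL) are still scarce. For spin chains, the proofs [3, 4] assume limited level attraction. Without that assumption one can treat nonresonant stretches of a chain [5], the quantum sun model [6], and nonlocal models with a localized low-energy sector [7]. In all these systems the local Hilbert space is finite.

For bosons, the occupations and the tunneling matrix elements are unbounded. Consider $N$ bosons on an open chain of $L\ge2$ sites,

$$H=-J\sum_{i=1}^{L-1}(a_i^\dagger a_{i+1}+{\rm h.c.})+\sum_{i=1}^L\Big[\frac{U_i}{2}\hat n_i(\hat n_i-1)+\mu_i\hat n_i\Big].\tag{1}$$

In the *random potential* model, $U_i=U$ and the $\mu_i$ are independent and uniform in $[-W/2,W/2]$. In the *random interactions* model [8], $\mu_i=0$ and the $U_i$ are independent and uniform in $[0,U]$.

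Sierant and Zakrzewski [9] found numerically that in both models the high-lying states localize while the low-lying ones remain extended. They left open whether this inverted edge becomes sharp in large systems. Such an edge had been derived semiclassically for two sites, and seen numerically for three and four, by Singh and Shimshoni [10]. Further numerical studies followed [11, 12], and a nonergodic high-temperature regime was proposed for Josephson chains [13]. On the other hand, rare mobile regions have been argued to remove mobility edges when $L\to\infty$ at fixed filling [14].

The closest rigorous work is that of Bols and De Roeck [15]. For the clean chain at large filling they prove slow transport, uniformly in $L$, up to times polynomial in the filling. For a fixed number of degrees of freedom, Kolmogorov–Arnold–Moser (KAM) theory provides approximate eigenstates [16] and, for generic parameters, partial concentration of exact ones [17, 18]. Here we control exact eigenstates and infinite times, in chains of growing length and on both sides of the edge.

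We put $J=\hbar=1$. Section 2 states the result, and Section 3 treats low energies. Section 4 removes the tunneling by a sequence of rotations. Section 5 shows that resonances are rare, and Section 6 passes to exact eigenstates and the imbalance. Fixed filling is discussed in Section 7.

## 2. Localization edge

Let
$$K=\lceil L\ln N\rceil .$$
The Hilbert space has dimension at most $e^{2K}$, and $N^L\le e^K$. Constants $c,C>0$ depend only on $U$ and $W$ and may change from line to line. We take $N$, and hence $K$, sufficiently large.

The quadratic part of the interaction is minimized by the profile $\bar n_i=NU_i^{-1}/\sum_lU_l^{-1}$. With $m_i=\hat n_i-\bar n_i$, define for an eigenstate
$$q=\frac{\sum_i\langle m_i\rangle^2}{\sum_i\langle m_i^2\rangle}\in[0,1].\tag{2}$$
For a nondegenerate level, $q$ is the infinite-time average of the normalized density autocorrelation. For an initial Fock state $|n\rangle$, define the imbalance
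$$I_n(t)=\frac{\sum_i(n_i-\bar n_i)\langle m_i(t)\rangle}{\sum_i(n_i-\bar n_i)^2}.\tag{3}$$
For a period-two density wave and uniform $\bar n$, this is the even–odd imbalance of [9].

Excitation energies are counted from the ground-state energy $E_{\rm bot}$. To resolve the spectrum near an excitation energy $\mathcal E$, we give a state of mean excitation energy $E$ the weight
$$P(E)=\exp(-K^2|E/\mathcal E-1|).$$
A *fraction of the states at energy $\mathcal E$* means that fraction of the total weight.

**Theorem 1.** *For any $U,W>0$ there are $C$ and $N_0$ such that the following holds in both models, for all $L\ge2$ and $N\ge N_0$, with $\Lambda=\exp(C\ln^2K)$.*

*(a) With probability at least $1-1/K$, every eigenstate satisfies*
$$q\le K^C\zeta,\qquad\Big|\frac{\langle a_i^\dagger a_l\rangle}{\sqrt{\bar n_i\bar n_l}}-1\Big|\le K^C\sqrt\zeta\quad(i\ne l).\tag{4}$$
*Here $\zeta=\mathcal E/N+N^{-1/2}$ and $\mathcal E$ is the excitation energy of the eigenstate.*

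*(b) Fix $\mathcal E\ge\Lambda N$. With probability at least $1-1/K$, either $\mathcal E$ exceeds the width of the spectrum or both of the following statements hold.*

*A fraction at least $1-1/K$ of the eigenstates at energy $\mathcal E$ can be labelled by distinct Fock states $n$ so that*
$$\big\|\mathbf 1\big(|\hat n-n|_1>K^CN/\sqrt{\mathcal E}\big)\psi_n\big\|\le e^{-K},\tag{5}$$
$$q\ge1-K^C(N/\mathcal E)^2,\qquad|\langle a_i^\dagger a_l\rangle|\le N(\Lambda N/\mathcal E)^{|i-l|}.\tag{6}$$

*A fraction at least $1-1/K$ of the Fock states at energy $\mathcal E$ satisfy*
$$\sup_{t\in\mathbb R}|I_n(t)-1|\le1/K.\tag{7}$$

Suppose that $N\to\infty$ and $\ln^2L/\ln N\to0$, so that $\Lambda=N^{o(1)}$. For typical eigenstates at $\mathcal E=N^a$, the theorem gives
$$q\to0\quad(a<1),\qquad q\to1\quad(1<a<2).$$
The spectrum has width $N^{2+o(1)}$ with high probability. The edge therefore lies at a fraction $N^{-1+o(1)}$ of this width, whatever the disorder strength. Its scale agrees with that of the two-site separatrix, which lies $2JN$ above the ground state [10].

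## 3. Extended states at low energies

We first prove part (a). With probability at least $1-L/K^2$, all $U_i\ge UK^{-2}$, and then $\bar n_i\ge NK^{-3}$. We may assume that $\zeta$ is below a large negative power of $K$, since otherwise (4) is trivial.

Let $T_{il}$ move one boson from $l$ to $i$ with unit amplitude, and give zero if $n_l=0$. It is a contraction, $T_{il}^\dagger=T_{li}$, and $a_i^\dagger a_l=T_{il}\sqrt{(\hat n_i+1)\hat n_l}$. Put $\kappa_{il}=\sqrt{\bar n_i\bar n_l}$. For a normalized state $\phi$, write $\sigma^2=\sum_i\langle m_i^2\rangle$. The identity $(\hat n_i+1)\hat n_l-\kappa_{il}^2=(m_i+1)\hat n_l+\bar n_im_l$ gives
$$\|(a_i^\dagger a_l-\kappa_{il}T_{il})\phi\|\le K^C(\sigma+1).\tag{8}$$
Since $U_i\bar n_i$ is independent of $i$ and $\sum_im_i=0$,
$$\langle H\rangle=E_*+\tfrac12\sum_iU_i\langle m_i^2\rangle+2\sum_i\kappa_{i,i+1}\big(1-{\rm Re}\langle T_{i,i+1}\rangle\big)+O\big(K^C(\sigma+1)\big),\tag{9}$$
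where $E_*$ does not depend on the state.

Take $M=\lceil N^{1/4}\rceil$ and a Fock state $n^*$ with $|n^*-\bar n|_\infty\le1$. Consider the trial state with amplitudes $\prod_i\cos(\pi c_i/2M)$ on the configurations $n^*+\sum_ic_i(e_i-e_{i+1})$, where the integers $c_i$ satisfy $|c_i|<M$. It has $\langle T_{i,i+1}\rangle=\cos(\pi/2M)$ and $\sigma^2\le CLM^2$. Hence $E_{\rm bot}\le E_*+K^C\sqrt N$.

For an eigenstate $\psi$ of excitation energy $\mathcal E$, equation (9) now yields
$$\sigma^2\le K^CN\zeta,\qquad\|(T_{il}-1)\psi\|\le K^C\sqrt\zeta.\tag{10}$$
For neighbours we used $\|(T-1)\psi\|^2\le2-2{\rm Re}\langle T\rangle$. A general $T_{il}$ is a product of fewer than $L$ such shifts. Together with (8), this gives
$$\|(a_i^\dagger a_l-\kappa_{il})\psi\|\le K^C\kappa_{il}\sqrt\zeta,\tag{11}$$
which proves the second bound in (4).

Two commutators give the first bound. From $[m_i,T_{il}-1]=T_{il}$ and (10) we obtain the uncertainty relation $1\le K^C\sigma\sqrt\zeta$. Moreover, in operator norm,
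$$[H,a_i^\dagger a_l]=a_i^\dagger a_l(U_im_i-U_lm_l)+O(N).$$
The left side has zero expectation in $\psi$. By (11),
$$|U_i\langle m_i\rangle-U_l\langle m_l\rangle|\le K^C(1+\sigma\sqrt\zeta)\le K^C\sigma\sqrt\zeta.$$
The numbers $\langle m_i\rangle$ sum to zero, so zero lies between the smallest and the largest $U_i\langle m_i\rangle$. Thus $|\langle m_i\rangle|\le K^C\sigma\sqrt\zeta$ for every $i$, and $q\le K^C\zeta$. ∎

## 4. Tunneling as a perturbation

We turn to part (b). Put $\Delta=\sqrt{\mathcal E}$. We may assume $\Delta\le CN$, as otherwise $\mathcal E$ exceeds the spectral width. Then $N$, $\Delta$ and $\mathcal E/N$ all exceed any fixed power of $K$.

A hop has amplitude of order $N$ and typically costs energy $\Delta$, up to powers of $K$. Their ratio is not small. The matrix elements vary slowly with the occupations, however, so each commutator gains a factor $1/\Delta$. The expansion parameter is therefore $N/\Delta^2$. This gain, and the separation of resonant terms by cutoffs, are used at fixed order in [15]. We need order $K$ to get below the many-body level spacing, and reach it by the order doubling of KAM theory.

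### 4.1. Local terms

Fix an even cutoff $0\le\chi\le1$, equal to $1$ for $|y|\le1/2$ and to $0$ for $|y|\ge1$, with $|\chi^{(p)}|\le C^{p+1}p!^2$. For $\Phi(y)=1-\chi(y)$ and for $\Phi(y)=(1-\chi(y))/y$ we then have
$$|\Phi^{(p)}|\le K^{3p+3}\qquad(p\le5K).\tag{12}$$

Up to a constant, the diagonal part of (1) is $h(\hat n)$, where
$$h(x)=\sum_i\big[\tfrac12v_ix_i(x_i-1)+u_ig(x_i)\big]$$
and the $u_i$ are independent and uniform in $[0,1]$.

* For the random potential, $v_i=U$ and $g(x)=Wx$.
* For random interactions, write $U_i=v_i+Uu_i/N$ with $v_i\in(U/N)\{0,\dots,N-1\}$, and take $g(x)=Ux(x-1)\chi(x/4N)/2N$.

The $v_i$ are independent of the $u_i$. We fix them and assume $v_i\ge UK^{-2}$, which fails with probability at most $1/(2K)$.

For $k\in\mathbb Z^L$ with $\sum_ik_i=0$, and a real function $f(x,u)$, define
$${\rm Op}(f,k)|n\rangle=f(n+k/2)|n+k\rangle,\qquad\delta_kf(x)=f(x+k/2)-f(x-k/2).$$
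Replace each hop $a_i^\dagger a_l$ by ${\rm Op}(\beta(x_i)\beta(x_l),e_i-e_l)$. Here $\beta=0$ for $x\le0$, and otherwise
$$\beta(x)=\sqrt{x+1/2}\;\chi(x/4N)\,[1-\chi(K^{21}x/N)].$$
The resulting Hamiltonian $H^{(0)}$ agrees with $H$ on Fock states whose occupations all exceed $NK^{-21}+1$. Neither these hops nor the terms built from them below connect Fock states to configurations with negative occupations.

A *term* is an operator ${\rm Op}(f,k)$ together with an interval $[s,t]$ and an integer *order* $w\ge\max(1,t-s,|k|_1/2)$. The interval contains the support of $k$ and all sites on whose variables $f$ depends. Terms with disjoint intervals commute. Otherwise the commutator of $(f,k)$ and $(f',k')$ is a term on the union of the intervals, with vector $k+k'$, order $w+w'$ and coefficient
$$\delta_{k'}f(x)\,f'(x-k/2)-f(x-k'/2)\,\delta_kf'(x).\tag{13}$$

Let $|f|_p$ be the largest supremum of a partial derivative of order $p$ in $(x,u)\in\mathbb R^L\times[0,1]^L$. For a coefficient $f$ and a sum of terms $A$, put
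$$\|f\|_{r,w}=\sum_{p=0}^{4K-w}\frac{r^p}{p!}|f|_p,\qquad [\![A]\!]_{r,\varepsilon}=\sum_{\rm terms}\varepsilon^{-w}\|f\|_{r,w}.$$
The first norm is submultiplicative and bounds the operator norm. For $|k|_1\le2K$ it satisfies
$$\|\delta_kf\|_{r,w+1}\le8K^2r^{-1}\|f\|_{r,w}.\tag{14}$$
If all vectors obey $|k|_1\le2K$ and all orders are at most $2K$, then (13) gives
$$[\![\,[A,B]\,]\!]_{r,\varepsilon}\le16K^2r^{-1}[\![A]\!]_{r,\varepsilon}[\![B]\!]_{r,\varepsilon}.\tag{15}$$

### 4.2. The iteration

Choose a large constant $b\ge100$ and set
$$w_j=2^j,\quad\eta_j=\Delta K^{-bw_j},\quad r_j=\Delta K^{-2bw_j},\quad\varepsilon_j=K^{15bj}\varepsilon_0,\quad\varepsilon_0=K^2N/\Delta^2.$$
Let $j_*$ be the first index with $w_{j_*}>K$, and put $\varepsilon_*=\varepsilon_{j_*}$. Then $\varepsilon_*\le\varepsilon_0\exp(Cb\ln^2K)$. Once $b$ is fixed, we choose the constant in $\Lambda$ so large that
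$$\varepsilon_*\le K^{-200b},\qquad\varepsilon_*^2\le\varepsilon_0.\tag{16}$$

For $p\le5K$ we have $|\beta^{(p)}|\le C\sqrt N(K^C/N)^p$. For $1\le p\le5K$ we also have $|g^{(p)}|\le CN(K^C/N)^p$. Hence, for $r\le r_0$ and $|k|_1\le2K$,
$$[\![H^{(0)}-h]\!]_{r_0,\varepsilon_0}\le\Delta^2,\qquad\sum_{p=1}^{4K}\frac{r^p}{p!}|\delta_kh|_p\le K^Cr,\tag{17}$$
with $C$ independent of $b$. The next lemma uses only the estimates (16) and (17).

**Lemma 1.** *For $0\le j\le j_*$ there are Hermitian operators $H^{(j)}=h+A_j$ with $[\![A_j]\!]_{r_j,\varepsilon_j}\le\Delta^2$. All terms of $A_j$ have order at most $K$, and those with $k\ne0$ have order at least $w_j$.*

*Let $G_j$ be the sum of $h$ and the diagonal terms of $A_j$ of order less than $w_j$. Then*
$$|G_j-h|_2\le K^{-100}.\tag{18}$$

*For $j<j_*$, let $V_j$ consist of the off-diagonal terms of $A_j$ of order less than $2w_j$, and put*
$$R_j=\sum_{(f,k)\in V_j}{\rm Op}\big(f\,\chi(\delta_kG_j/\eta_j),k\big).$$
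*There is an anti-Hermitian sum of terms $S_j$, all with $|k|_1\le2K$, such that*
$$\|S_j\|\le\Delta\varepsilon_{j+1}^{w_j},\qquad\|H^{(j)}-R_j-e^{-S_j}H^{(j+1)}e^{S_j}\|\le\Delta^2\varepsilon_*^K.\tag{19}$$
*On terms allowed in (15), the map $[S_j,\cdot\,]$ has norm at most $1/K$ in $[\![\cdot]\!]_{r_j,\varepsilon_{j+1}}$.*

*Proof.* We use induction on $j$. The construction will keep all existing diagonal terms and, at step $j$, create only terms of order at least $2w_j$.

*Denominators.* A diagonal term of $G_j$ with order $w\in[w_i,2w_i)$ was already present in $A_i$. The terms of this order therefore have total norm at most $\Delta^2\varepsilon_*^w$ at the radius $r_i\ge\Delta K^{-2bw}$. Their second derivatives sum to at most $2(K^{4b}\varepsilon_*)^w$, which gives (18).

By (14), their contribution to the part $p\ge1$ of $\|\delta_kG_j\|_{r_j,w_j}$ is at most
$$\frac{r_j}{r_i}\,\frac{8K^2}{r_i}\,\Delta^2\varepsilon_*^w\le8K^2r_j(K^{4b}\varepsilon_*)^w.$$
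Put $y=\delta_kG_j/\eta_j$. With (17), the part $p\ge1$ of the norm of $y$ is at most $K^Cr_j/\eta_j\le K^{-3}$. The chain rule and (12) give, for $\nu=0,1,2$,
$$\|\Phi^{(\nu)}(y)\|_{r_j,w_j}\le\sum_pK^{3(p+\nu)+3}\frac{K^{-3p}}{p!}\le3K^9.\tag{20}$$
The same bound holds if the terms of $G_j-h$ are multiplied by arbitrary numbers in $[0,1]$.

*The generator.* Define
$$\widetilde V=V_j-R_j,\qquad S_j=\sum_{(f,k)\in V_j}{\rm Op}\Big(f\,\frac{1-\chi(y)}{\eta_jy},k\Big).$$
Then $S_j$ is anti-Hermitian and $[S_j,G_j]=-\widetilde V$.

The denominator $y$ depends on sites outside the interval $[s_0,t_0]$ of $f$. We expand it to the left and to the right, in the spirit of the triads of [4, 5]. For $[s,t]\supseteq[s_0,t_0]$, let $y_{s,t}$ retain only those terms of $G_j-h$ whose intervals lie in $[s,t]$. Then $\Phi(y)=\sum_{s,t}\Phi_{s,t}$, where
$$\Phi_{s,t}=\Phi(y_{s,t})-\Phi(y_{s+1,t})-\Phi(y_{s,t-1})+\Phi(y_{s+1,t-1}).$$
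Entries whose interval does not contain $[s_0,t_0]$ are omitted.

Put $d=(s_0-s)+(t-t_0)$, and first take $s<s_0$ and $t>t_0$. Write $y_{s,t}-y_{s+1,t-1}=y_1+y_2+y_3$. The three parts collect the terms that reach only $s$, only $t$, and both endpoints. A diagonal term contributes to $y$ only if its interval meets $[s_0,t_0]$. The orders in the three parts are therefore at least $s_0-s$, $t-t_0$ and $d$.

By (14), terms of order at least $w$ contribute at most
$$\frac{8K^2\Delta^2}{r_j\eta_j}\,\varepsilon_j^w\le K^{4bw_j}\varepsilon_j^w$$
to the norm of $y$. Writing first and second differences as integrals of derivatives, and using (20), we find
$$\|\Phi_{s,t}\|_{r_j,w_j}\le3K^9\big(\|y_3\|+\|y_1\|\|y_2\|\big)\le K^{9bw_j}\varepsilon_j^d.$$
The final bound also holds when $s=s_0$ or $t=t_0$, where at most one difference occurs.

Assign to $f\Phi_{s,t}$ the interval $[s,t]$ and the order of $f$ plus $d$. This order is at most $2K$. Summing over at most $L^2$ intervals gives
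$$[\![\widetilde V]\!]_{r_j,\varepsilon_j}\le K^{10bw_j}\Delta^2,\qquad [\![S_j]\!]_{r_j,\varepsilon_j}\le K^{11bw_j}\Delta.$$
All these terms have order at least $w_j$. In the norm with parameters $(r_j,\varepsilon_{j+1})$ we thus have
$$[\![\widetilde V]\!]\le K^{-5b}\Delta^2,\qquad [\![S_j]\!]\le K^{-4bw_j}\Delta,\qquad [\![A_j]\!]\le K^{-15b}\Delta^2.\tag{21}$$
This proves the bound on $\|S_j\|$. By (15), the map $[S_j,\cdot\,]$ has norm at most $16K^{2-2bw_j}\le1/K$.

*The rotation.* Write $H^{(j)}=G_j+V_j+B$. Let $\Pi$ delete terms of order greater than $K$, and put $\mathcal M=\Pi[S_j,\cdot\,]$. The solution of $X'(\lambda)=\mathcal MX(\lambda)-\widetilde V$ with $X(0)=\widetilde V+B$ satisfies
$$X(1)=B+\sum_{p\ge1}\mathcal M^p\Big(\frac B{p!}+\frac{p\,\widetilde V}{(p+1)!}\Big).$$
Set $H^{(j+1)}=G_j+X(1)$. Adjoint terms have equal orders, so this operator is Hermitian. All terms of $B$, $\widetilde V$ and $S_j$ have order at least $w_j$, so the new terms have order at least $2w_j$. The bound on $A_{j+1}$ follows from (21) and $r_{j+1}\le r_j$. Finally,
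$$\frac d{d\lambda}\,e^{-\lambda S_j}(G_j+X)e^{\lambda S_j}=-e^{-\lambda S_j}\big((1-\Pi)[S_j,X]\big)e^{\lambda S_j}.$$
The right side has operator norm at most $\Delta^2\varepsilon_*^K$. Integration gives (19). ∎

The last Hamiltonian, $H^{(j_*)}=G_{j_*}$, is diagonal. It remains to control the discarded resonant parts $R_j$.

## 5. Statistics of resonances

### 5.1. The energy window

Define $\bar x$ as $\bar n$, with $v_i$ in place of $U_i$, and put $Q(x)=\frac12\sum_iv_i(x_i-\bar x_i)^2$. Then
$$\bar x_i\ge NK^{-3},\qquad|\bar x-\bar n|_1\le CK^2,\qquad\|H-E_{\rm bot}-Q(\hat n)\|\le CN.\tag{22}$$
The last bound holds because $H-\frac12\sum_iv_i\hat n_i^2$ has norm $O(N)$ and $\min_nQ(n)\le CL$.

Put $P_n=P(Q(n))$ and $Z=\sum_nP_n$. An energy shift of order $N$ changes a weight by a factor $1+O(K^2N/\mathcal E)$, so these weights may replace those of the theorem.

If $\max_nQ(n)<\mathcal E-CN$, then $\mathcal E$ exceeds the spectral width and there is nothing to prove. Otherwise, since one hop changes $Q$ by at most $CN$, some Fock state has $|Q(n)-\mathcal E|\le CN$. Thus $Z\ge1/2$. Let
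$$\mathcal A=\{n:\ \mathcal E/2\le Q(n)\le2\mathcal E,\ \min_in_i\ge NK^{-20}\}.$$

**Lemma 2.** *The complement of $\mathcal A$ has weight at most $2K^{-10}Z$. For the lattice lines $\ell$ in any direction $e_i-e_l$,*
$$\sum_\ell\max_{n\in\ell\cap\mathcal A}P_n\le2K^{21}Z/\Delta.\tag{23}$$

*Proof.* States with $Q\notin[\mathcal E/2,2\mathcal E]$ have total weight at most $e^{2K-K^2/2}$.

If $Q(n)\le2\mathcal E$, moving at most $\Delta K^{-3}$ bosons between two sites changes $Q$ by at most $C\mathcal EK^{-3}$. It therefore changes the weight by at most a factor $2$. For $n\in\mathcal A$, the points $n+d(e_i-e_l)$ with $0\le d\le\Delta K^{-21}$ are all Fock states. This proves (23).

Now suppose that $Q(n)\le2\mathcal E$ and $n_i<NK^{-20}$. By (22), this forces $\Delta\ge cNK^{-4}$. Move $d$ bosons to site $i$ from a most occupied site, where $d\le NK^{-8}$ is a multiple of $\lceil NK^{-20}\rceil$. This produces at least $K^{12}/2$ states, each of weight at least $P_n/2$. An image and the donor site determine $n$, so each image has at most $L$ preimages. After summing over $i$, the weight of all such $n$ is at most $4L^2K^{-12}Z\le K^{-10}Z$. ∎

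### 5.2. Small denominators and level spacings

Call $n$ *nonresonant* if
$$|\delta_kG_j(n+z)|\ge2\eta_j\tag{24}$$
for all $j<j_*$, all $z\in(\frac12\mathbb Z)^L$ with $|z|_\infty\le K^5$, and all nonzero number-conserving $k$ with $|k|_1\le2K$ supported on at most $2w_j$ consecutive sites. Put $E_n=G_{j_*}(n)$.

**Lemma 3.** *With probability at least $1-K^{-2}$, the nonresonant states of $\mathcal A$ have weight at least $(1-K^{-7})Z$, and $|E_n-E_{n'}|>2e^{-6K}$ for all distinct $n,n'\in\mathcal A$.*

*Proof.* Fix $j,k,z$ and write $Y=\delta_kG_j(n+z)$. Choose sites with $k_i>0>k_l$. On $[NK^{-20}/2,2N]$ we have $K^{-21}\le g'\le C$ and $g''\ge0$. By (18), on the convex hull of $\mathcal A$,
$$(\partial_{x_i}-\partial_{x_l})Y\ge K^{-3},\qquad K^{-22}\le\partial_{u_i}Y\le K^2.$$
Fix all disorder variables except $u_i$. On a line in the direction $e_i-e_l$, at most $1+2K^3(2\eta_j+K^2)$ points of $\mathcal A$ can have $|Y|<2\eta_j$ for some $u_i$. Each does so with probability at most $\min(1,4K^{22}\eta_j)$. The product of these two numbers is at most $K^{28}\eta_j$. By (23), the expected weight of such points is at most $K^{50-bw_j}Z$.

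The function $\delta_kG_j$ depends on at most $4w_j$ sites. The number of distinct conditions at step $j$ is therefore at most
$$L(4K+1)^{2w_j}(4K^5+1)^{4w_j}\le K^{25w_j}.$$
Since $b\ge100$, the expected resonant weight in $\mathcal A$ is at most $2K^{-25}Z$. Lemma 2 and Markov's inequality give the first claim.

For the second claim, choose $i$ to maximize $|n_i-n_i'|$. By (18),
$$|\partial_{u_i}(E_n-E_{n'})|\ge(K^{-21}-LK^{-100})|n_i-n'_i|\ge K^{-22}.$$
A union bound over at most $e^{4K}$ pairs gives a failure probability at most $4K^{22}e^{-2K}$. ∎

## 6. Eigenstates and the imbalance

We now complete the proof of part (b), working on the event of Lemma 3.

### 6.1. Approximate eigenstates

For a nonresonant $n\in\mathcal A$, put
$$\phi_n^{(j)}=e^{-S_j}\cdots e^{-S_{j_*-1}}|n\rangle,\qquad\phi_n=\phi_n^{(0)},\qquad\theta_j=\max_{j\le i<j_*}\varepsilon_{i+1}^{w_i}.$$
By (16), $\theta_0=\varepsilon_1$ and $\theta_j\le\varepsilon_*^{w_j}$.

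Truncate each exponential in $\phi_n^{(j)}$ at degree $\lceil6\Delta\theta_j\rceil+K^2$. By (19), each error is at most $2^{-K^2}$. Each generator moves the occupations by at most $2K$. Thus, apart from a vector of norm at most $2K2^{-K^2}$, the state $\phi_n^{(j)}$ is supported in
$$|n'-n|_1\le K^4(1+\Delta\theta_j).\tag{25}$$
For $j=0$, call this radius $\xi$. It satisfies $\xi\le K^CN/\Delta$.

The operator $R_j$ annihilates every Fock state in (25). Indeed, each midpoint $n'+k/2$ is within distance $K^4\Delta\theta_j$ of a point tested in (24). By (17) and (18), $\delta_kG_j$ changes over this distance by at most $K^C\Delta\theta_j\le\eta_j$. The cutoff in $R_j$ therefore vanishes.

Also, $H=H^{(0)}$ on the ball of radius $\xi$, because $\xi\ll NK^{-20}$. Applying (19) successively, and using $\Delta^2\le Ce^K$, we obtain
$$\|(H-E_n)\phi_n\|\le e^{-20K}.\tag{26}$$

### 6.2. Exact eigenstates

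Equation (26) still allows $\phi_n$ to be a superposition of nearly degenerate eigenstates. We exclude this for most $n$ by counting levels, an idea also used in [17, 18].

The windows $|E-E_n|\le e^{-6K}$ are disjoint, and by (26) each contains an eigenvalue. Since $E_n-E_{\rm bot}=Q(n)+O(N+\varepsilon_*\mathcal E)$, an eigenvalue in the window has weight $P_n(1+O(K^{-7}))$. By (22) and the min–max principle, the whole spectrum has weight $Z(1+O(K^{-7}))$.

Let $Z_1$ be the weight of the labels whose window contains exactly one eigenvalue, counted with multiplicity. Let $Z_2$ be the weight of the remaining nonresonant labels. Then
$$Z_1+Z_2\ge(1-K^{-7})Z,\qquad Z_1+2Z_2\le(1+CK^{-7})Z.$$
It follows that $Z_1\ge(1-CK^{-7})Z$.

For these labels, the eigenvector $\psi_n$ in the window satisfies $\|\psi_n-\phi_n\|\le2e^{-14K}$ after a choice of phase. Hence
$$\|\mathbf 1(|\hat n-n|_1>\xi)\psi_n\|\le e^{-10K},\tag{27}$$
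which proves (5).

The variances of the occupations in $\psi_n$ sum to at most $2\xi^2$. On the other hand, $Q(n)\ge\mathcal E/2$ gives $|n-\bar n|_2\ge c\Delta\gg\xi$. Thus $1-q\le C\xi^2/\Delta^2$, which is the first bound in (6).

### 6.3. Decay of coherence

For $i\ne l$, replace $a_i^\dagger a_l$ by $O={\rm Op}(\beta(x_i)\beta(x_l),e_i-e_l)$, which agrees with it on the ball of radius $\xi$. Give $O$ the order $1$. This is allowed in (15), which does not use the lengths of intervals.

Conjugate $O$ successively by $e^{S_0},e^{S_1},\dots$, deleting orders greater than $K$ as in Lemma 1. Each step multiplies the norm by at most $e^{1/K}$. The final terms therefore satisfy
$$\sum\varepsilon_*^{-(w-1)}|f|_0\le CN,$$
and the total truncation error is at most $CN\varepsilon_*^K$.

Every term of a generator conserves the number of bosons in its interval. To cancel the vector $e_i-e_l$, the intervals used must cover every bond between $i$ and $l$. All diagonal terms thus have $w-1\ge|i-l|$, and
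$$|\langle\phi_n|O|\phi_n\rangle|\le CN\varepsilon_*^{|i-l|}.$$
Returning to $\psi_n$ and $a_i^\dagger a_l$ costs at most $CNe^{-10K}$. This is less than $N\varepsilon_*^L$, because $\varepsilon_*\ge1/N$. The second bound in (6) follows.

### 6.4. Time evolution

Let $\mathcal P$ project onto the eigenstates found above. On each ball in (27), $Q$ varies by at most $C\Delta\xi\le K^CN$. Therefore
$$\sum_nP_n\langle n|\mathcal P|n\rangle\ge(1-CK^{-7})Z.$$
Apart from a fraction $CK^{-2}$, the Fock states thus belong to $\mathcal A$ and satisfy $\|(1-\mathcal P)|n\rangle\|^2\le K^{-5}$.

Expand such a state in eigenstates. By (27), up to an error $2e^{-8K}$, only labels within distance $\xi$ of $n$ contribute to $\mathcal P|n\rangle$, and only the parts of their eigenstates within $2\xi$ of $n$. Time evolution changes only the phases of the coefficients. Hence, for every $t$,
$$\|\mathbf 1(|\hat n-n|_1>2\xi)e^{-iHt}|n\rangle\|\le2K^{-5/2}.$$
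Energy conservation and (22) give $\langle|\hat n(t)-n|_2^2\rangle\le CK^2\Delta^2$. By the Cauchy–Schwarz inequality,
$$|\langle\hat n(t)\rangle-n|_2\le2\xi+CK^{-3/2}\Delta.$$
Dividing by $|n-\bar n|_2\ge c\Delta$ proves (7). This completes the proof of Theorem 1. ∎

## 7. Fate of density waves at fixed filling

The iteration also applies to the states $|2121\dots\rangle$ and $|3030\dots\rangle$ studied in [9], provided the disorder grows with the size of the chain.

**Theorem 2.** *Consider the random potential model with $U$ and $N/L$ fixed. There is a constant $C$, independent of $W$, such that the following holds for large $L$ and $W\ge\exp(C\ln^2L)$. With probability at least $1-1/K$, every Fock state is within distance $K^C/W$ of an eigenstate. Every period-two density wave then satisfies $\sup_t|I(t)-1|\le K^C/W$.*

*Proof.* For large $L$ we have $N\le K\le L^2$. Divide $H$ by $W$ and take
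$$v_i=U/W,\qquad g(x)=x,\qquad\Delta=1,\qquad\varepsilon_0=K^2N/W.$$
In $\beta$, replace the last factor by $1-\chi(2x)$. Then $H^{(0)}=H/W$ on the whole Fock space. Conditions (16) and (17) hold with constants independent of $W$, so Lemma 1 applies.

Now $\partial_{u_i}\delta_kG_j\ge1/2$ whenever $k_i>0$. Each condition (24) thus fails with probability at most $8\eta_j$. Impose these conditions at $n=0$, where the offsets $z$ cover all midpoints of Fock states. By the count in Lemma 3, all $R_j$ vanish on the Fock space, except with probability at most $K^{-2}$.

The level separation in Lemma 3 now applies to all Fock states. There are as many disjoint windows as eigenvalues, so each window contains exactly one. The error in (26) is now at most $K\varepsilon_*^K$. Therefore
$$\|\psi_n-|n\rangle\|\le\sum_j\|S_j\|+2Ke^{6K}\varepsilon_*^K\le K^C/W.$$
The evolved Fock state stays within twice this distance of the initial one, up to a phase. Since $N\le K$, the bound on the imbalance follows. ∎

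## 8. Conclusions

We have proved that both disordered Bose–Hubbard chains have an inverted localization edge at large filling. The order parameter $q$ changes from zero to one at excitation energy $N^{1+o(1)}$. At the same scale, long-range coherence gives way to exponential decay. The small parameter is the ratio of the tunneling energy to the excitation energy. Disorder is needed only to lift resonances and degeneracies, which explains why two different kinds of randomness give the same edge.

The result has definite limits. The chain may be arbitrarily long, but the filling (or, in Section 7, the disorder) must grow quasi-polynomially with its length. The limit $L\to\infty$ with all other parameters fixed remains open, so there is no conflict with [14]. We do not resolve energies between $N/K^C$ and $\Lambda N$, and the constants are far too large for a quantitative comparison with present experiments. Finally, the two phases are characterized here by their eigenstates and dynamics. We have not proved Poisson or Wigner–Dyson level statistics for either of them.
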